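\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumerate,a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\vv}{\mathfrak v}
\newcommand{\Mbar}{\overline{\mathcal M}_g}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\indeg}{indeg}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\supp}{supp}

\title{Equidistribution of limit Weierstrass points in large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

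\begin{abstract}
We show that the ordinary Weierstrass points of a degenerating curve of large
genus are distributed on the dual metric graph according to the Zhang measure,
unless the stable limit carries a semistable sheaf of degree $g-1$ whose number
of sections is proportional to $g$. The estimate is uniform in the graph, the
edge lengths and the family.

We then prove that no such sheaf exists on a curve with rational components
whose dual graph has few short cycles, in characteristic zero. It follows that
for almost every trivalent graph, and for every family degenerating to the
corresponding stable curve, effective resistances determine the distribution of
all but a proportion $O(1/\log g)$ of the Weierstrass points. We obtain similar
results for all smoothings of a general curve in any stratum with $o(g)$
components, and for Mumford curves over a fixed $p$-adic field with a typical
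trivalent dual graph.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Overview}

A smooth curve of genus $g\geq2$ in characteristic zero has $g^3-g$ Weierstrass
points, counted with their weights. Since the work of Eisenbud and
Harris~\cite{EH}, it has been a basic problem to find out where these points go
when the curve degenerates. The limit depends on the family and not only on the
stable curve. Amini, Gierczak and Richman~\cite[Question~1.1]{AGR} ask how much
can nevertheless be read from the stratum of $\Mbar$ containing the limit. They
ask the same for curves over $p$-adic fields.

Their theorem~\cite[Thm.~1.7]{AGR} counts the Weierstrass points that
tropicalize to each connected component of the tropical Weierstrass locus. It
does not locate them inside a component. A component can be the entire graph, as
happens for complete graphs with unit lengths~\cite[\S7.4]{AGR}, and then only
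the total $g^3-g$ is recovered. This leaves open the following question.

\begin{question}\label{q:main}
Is there a law that governs the distribution of the limit Weierstrass points
among the nodes and components of a typical stable curve, and that holds for all
of its smoothings?
\end{question}

We show that there is such a law when the genus is large. A component of
geometric genus $h$ receives about $g^2h$ Weierstrass points. A node receives
about $g^2F$ of them, where $F$ is the probability that a random spanning tree
of the dual graph avoids the corresponding edge, and these points are spread
evenly along the edge.

\subsection{Equidistribution}\label{sec:setting}

Let $\K$ be a complete discretely valued field of characteristic zero, with
uniformizer $\pi$, valuation $\vv$ normalized by $\vv(\pi)=1$, and perfect
residue field $\kappa$. The case $\K=\C(\!(\pi)\!)$ is that of one-parameter
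families of complex curves. Let $X$ be a smooth proper curve of genus $g\geq2$
over $\K$ with stable reduction $Y$. We assume that $Y$ is \emph{split}: its
components are geometrically irreducible, and its nodes and their branches are
defined over $\kappa$. All this holds after a finite extension of $\K$.

Let $G=(V,E)$ be the dual graph of $Y$, and $\g(v)$ the geometric genus of the
component $v$. An edge $e$ has length $\ell_e$ if its node has equation
$tt'=\pi^{\ell_e}$ in the stable model. This defines a metric graph $\Gamma$, of
total length $\ell(\Gamma)$. We denote by $W$ the tropicalization to $\Gamma$ of
the Weierstrass divisor of the canonical bundle, regarded as a measure of mass
$g^3-g$. Thus $W(\mathring e)$ counts the Weierstrass points that specialize to
the node $e$, and $W(v)$ those that specialize to smooth points of $Y$ on the
component $v$.

Choose a spanning tree $T$ of $G$ at random, with probability proportional to
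$\prod_{e\notin T}\ell_e$. The \emph{Foster coefficient} $F(e)$ is the
probability that $e\notin T$. The \emph{Zhang measure}~\cite{Zha}, normalized to
have mass $g$, is
\[
\mu\coloneqq\sum_{v\in V}\g(v)\,\delta_v+\sum_{e\in E}\frac{F(e)}{\ell_e}\,dx|_e .
\]
We compare $W$ with $g^2\mu$ in the discrepancy norm
\[
\|\rho\|\coloneqq\sum_{v\in V}|\rho(v)|+\sum_{e\in E}\,\sup_{I\subseteq\mathring e}|\rho(I)|,
\]
where $I$ ranges over intervals. Equidistribution means that
$\|W-g^2\mu\|=o(g^3)$. It is controlled by the following invariant of $Y$.

\begin{defi}\label{def:sigma}
Let $Y_N$ be the normalization of $Y$ at a set $N\subseteq E$ of nodes. A line
bundle $M$ on $Y_N$ is \emph{orientable} if $E\smallsetminus N$ can be oriented
so that $M$ has degree $\g(v)-1+\indeg(v)$ on each component $v$. The
\emph{speciality} $\sigma(Y)$ is the maximum of $h^0(Y_N,M)$ over all $N$ and
all orientable $M$ defined over $\kappa$.
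\end{defi}

For $\kappa$ algebraically closed, the direct images of these bundles are the
semistable torsion-free sheaves of rank one and degree $g-1$ on $Y$,
see~\cite{Bea}, \cite[Prop.~3.6]{Ale} and~\cite[\S1.3 and \S4]{Cap}. For a
general smooth curve, $\sigma=\lfloor\sqrt g\rfloor$ by the Brill--Noether
theorem.

Throughout the paper, implied constants are absolute unless a subscript
indicates otherwise.

\begin{thm}[Equidistribution]\label{thm:main}
Suppose that $\kappa$ has characteristic zero.
\begin{enumerate}[(a)]
\item We have
$\displaystyle \|W-g^2\mu\|=O\Bigl(g^2\sigma(Y)+\frac{g^3}{\log g}\Bigr)$.
\item For every edge $e$, we have
$W(\mathring e)=g^2F(e)+O\bigl(g\,\sigma(Y)+g\sqrt{\ell(\Gamma)/\ell_e}\,\bigr)$.
\end{enumerate}
\end{thm}

The term involving $\sigma(Y)$ cannot be dropped, see Example~\ref{ex:hyp}.

\subsection{Bounds on the speciality}

Our second result gives three situations in which $\sigma(Y)=o(g)$. We say that
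a property holds for \emph{almost every trivalent graph} if, among the connected
simple trivalent graphs on $2g-2$ labelled vertices, the proportion of those
that satisfy it tends to one as $g\to\infty$.

\begin{thm}\label{thm:sigma}\hfill
\begin{enumerate}[(a)]
\item Suppose that $\kappa$ has characteristic zero. Let $k\geq1$ be an integer,
and let $Z\subseteq E$ contain an edge of every cycle of $G$ with at most $2k$
edges. Then
\[
\sigma(Y)\leq\frac{|E|}{k}+|Z|+\sum_{v\in V}\g(v).
\]
\item In characteristic zero, a general curve $Y$ in a stratum of $\Mbar$ whose
curves have $c$ irreducible components satisfies
$\sigma(Y)=O\bigl(g/\log(2+g/c)\bigr)$.
\item Fix a prime power $q$. For almost every trivalent graph $G$, every split
stable curve $Y$ over $\mathbb F_q$ with rational components and dual graph $G$
satisfies $\sigma(Y)\leq54\,g\log q/\log g$.
\end{enumerate}
\end{thm}

We obtain the following answer to Question~\ref{q:main}. In none of its three
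parts is there a genericity assumption on the smoothing, or a restriction on the
edge lengths.

\begin{thm}[Limit Weierstrass points on typical stable curves]\label{thm:typical}\hfill
\begin{enumerate}[(a)]
\item In residue characteristic zero, for almost every trivalent graph $G$,
every curve $X$ of genus $g$ whose stable reduction has dual graph $G$ satisfies
\[
\|W-g^2\mu\|=O(g^3/\log g).
\]
\item In residue characteristic zero, let $Y$ be general in a stratum of $\Mbar$
with $c$ components. Then every curve $X$ with stable reduction $Y$ satisfies
\[
\|W-g^2\mu\|=O\bigl(g^3/\log(2+g/c)\bigr).
\]
\item Fix a finite extension $\K$ of $\mathbb Q_p$. For almost every trivalent
graph $G$, every curve $X$ of genus $g$ over $\K$ that has split stable
reduction with dual graph $G$ satisfies
\[
\|W-g^2\mu\|=O_\K\bigl(g^3/\sqrt{\log g}\,\bigr).
\]
\end{enumerate}
\end{thm}

\subsection{Method}

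At a point $x$ of an edge, the tropicalizations of the holomorphic forms on $X$
take $g$ slopes. By~\cite{Ami,AGR}, in residue characteristic zero the sums of
these slopes determine $W$. In~\cite{AGR}, the slopes are controlled by the
$x$-reduced divisor. This bounds all of them, but the bound can be far from the
truth.

We use a break divisor instead. It defines an integer $b(x)$, and we show that
all but $\sigma(Y)$ of the slopes lie between $b(x)$ and $b(x)+g$. Two tasks
remain. The first is to compare the variation of $b$ with effective resistances,
uniformly in the lengths. This is done by an energy inequality on subgraphs,
combined with an entropy bound for random spanning trees. The second is to bound
$\sigma(Y)$. This amounts to bounding the corank of a sparse matrix of which
only the support is known.

\subsection{Previous work}

Limits of Weierstrass points were studied for curves of compact type
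in~\cite{EH}. For curves with nodes in general position on their components,
limit canonical series were studied by Esteves--Medeiros~\cite{EM},
Esteves--Salehyan~\cite{ES} and Amini--Esteves~\cite{AE}. The tropical approach
goes back to Baker~\cite{Bak}.

The earlier equidistribution theorems that we know of fix the curve and let the
degree of the line bundle grow. They are due to Mumford and Neeman~\cite{Nee}
over $\C$, to Amini~\cite{Ami} over non-Archimedean fields of residue
characteristic zero, and to Richman~\cite{Ric} for metric graphs. These are the
results closest to ours, and the limit in the last two is also the Zhang
measure. The quantitative form~\cite[Thm.~C]{Ric} has main term $d\,\mu(I)$ in
degree $d$ and an error of order $g$, so it does not give an asymptotic for
$d=2g-2$. Our use of break divisors is modelled on the stable Weierstrass locus
of~\cite{Ric}.

Clifford inequalities for nodal curves have been studied by Caporaso~\cite{Cap2}
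and Christ~\cite{Chr}. In degree $g-1$, such inequalities bound $h^0$ linearly
in $g$. Theorem~\ref{thm:sigma}(a) is closer in spirit to L\"uck's approximation
theorem~\cite{Luc}. Its proof starts from the rescaling of Barthe~\cite{Bar} and
Forster~\cite{For}. Rescaling was used to bound the rank of a complex matrix in
terms of its support by Barak--Dvir--Wigderson--Yehudayoff~\cite{BDWY}. In mixed
characteristic we borrow an argument of Dwork and Robba~\cite{DR}.

\subsection{Organization of the text}

Section~\ref{sec:break} concerns metric graphs only. Section~\ref{sec:slopes}
relates break slopes to the Wronskian, and Section~\ref{sec:equi} proves
Theorem~\ref{thm:main}. Theorems~\ref{thm:sigma} and~\ref{thm:typical} are
proved in Section~\ref{sec:sigma}. Section~\ref{sec:examples} contains examples.

\subsection{Basic notation}

For a continuous piecewise linear function $\psi$ on $\Gamma$, the coefficient
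of $\div(\psi)$ at a point is minus the sum of the outgoing slopes. For two such
functions,
\begin{equation}\label{eq:parts}
\int_\Gamma\psi'\chi'=\sum_{u\in\Gamma}\div(\psi)(u)\,\chi(u).
\end{equation}
If $D$ is effective and $D+\div(\psi)\geq0$, then the slopes of $\psi$ are at
most $\deg D$ in absolute value~\cite{HMY}. The canonical divisor is
$K=\sum_v(2\g(v)-2+\val(v))\,(v)$. By stability, $K$ is effective,
$|V|\leq2g-2$ and $|E|\leq3g-3$.

When a direction is chosen on an edge $e$, we parametrize $e$ by $[0,\ell_e]$. A
point is \emph{rational} if its parameter is. For a subgraph $\Gamma'$
containing $e$, let $\rho\in[0,\infty]$ be the effective resistance between the
ends of $e$ in $\Gamma'\smallsetminus\mathring e$, and put
$F_{\Gamma'}(e)\coloneqq\ell_e/(\ell_e+\rho)$. This is nondecreasing in
$\Gamma'$. By Kirchhoff's theorem, $F_\Gamma=F$, and the sum of $F_{\Gamma'}$
over the edges of $\Gamma'$ is the first Betti number of $\Gamma'$.

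\section{Break slopes}\label{sec:break}

\subsection{Definition}

A \emph{break divisor} is a divisor $B=\sum_{e\notin T}(p_e)$, where $T$ is a
spanning tree of $G$ and $p_e$ lies on the closed edge $e$. Every divisor whose
degree is the first Betti number of $\Gamma$ is linearly equivalent to a break
divisor~\cite{MZ,ABKS}. If the former is supported on rational points, then so
is the latter, by the integral version of this theorem~\cite{ABKS} applied to a
subdivision.

Fix a vertex $v_0$. For a rational point $x$, let $B_x$ be the break divisor
equivalent to
\[
K-\sum_v\g(v)\,(v)-(g-1)\,(x)+(v_0).
\]
Orient its tree away from $v_0$, and orient each remaining edge $e$ toward
$p_e$. Call this orientation $o_x$. There is then a piecewise linear function
$\varphi_x$ with integer slopes such that
\begin{equation}\label{eq:phi}
K+\div(\varphi_x)=(g-1)\,(x)+O_x,\qquad
O_x\coloneqq\sum_{u\in\Gamma}\bigl(\g(u)-1+\indeg_{o_x}(u)\bigr)(u),
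\end{equation}
where $\g$ is extended by zero. On the interior of each edge, $O_x$ is effective
of degree at most one. Since $O_x+(v_0)\geq0$, the slopes of $\varphi_x$ are at
most $2g-1$ in absolute value.

\begin{defi}
Let $e$ be an edge with a chosen direction and $x\in[0,\ell_e)$ a rational
point. The \emph{break slope} $b(x)$ is the right derivative of $\varphi_x$ at
$x$.
\end{defi}

\subsection{Variation along an edge}

\begin{prop}\label{prop:variation}
Let $0\leq x<y<\ell_e$ be rational points of $e$, and put $\delta=y-x$.
\begin{enumerate}[(a)]
\item For every subgraph $\Gamma'$ containing $e$,
\[
b(x)-b(y)\geq(g-1)\frac{\delta}{\ell_e}F_{\Gamma'}(e)-\sqrt{\ell(\Gamma')/\delta}-3 .
\]
\item We have
$b(x)-b(y)\leq(g-1)\frac{\delta}{\ell_e}F(e)+\sqrt{\ell(\Gamma)/\delta}+3$.
\item We have $b(y)\leq b(x)+4$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $n=g-1$, $\psi=\varphi_y-\varphi_x$ and $\Delta=\psi(y)-\psi(x)$. View
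orientations as unit vector fields, and let $\zeta=(o_y-o_x)/2$, which takes
values in $\{0,\pm1\}$. For an orientation $o$ and a piecewise linear function
$\chi$, we have $\int o\chi'=\sum_u(2\indeg_o(u)-\val(u))\chi(u)$. Hence
$\int\zeta\chi'=\sum_u(O_y-O_x)(u)\chi(u)$. Together with~\eqref{eq:parts}
and~\eqref{eq:phi}, this gives
\begin{equation}\label{eq:flow}
\int_\Gamma(\psi'-\zeta)\,\chi'=n\bigl(\chi(y)-\chi(x)\bigr)\qquad\text{for all }\chi.
\end{equation}
In particular, $\psi'-\zeta$ is equal to a constant $J$ on $(x,y)$, and to $J-n$
just to the right of $y$. Averaging over $(x,y)$ gives $|J-\Delta/\delta|\leq1$.
The right derivative of $\varphi_x$ at $y$ is $b(x)$ or $b(x)-1$. Therefore
\begin{equation}\label{eq:bDelta}
\bigl|b(x)-b(y)-(n-\Delta/\delta)\bigr|\leq3 .
\end{equation}

Let $A\subseteq\Gamma$ be a finite union of segments containing $[x,y]$. Let
$R\leq\delta$ be the effective resistance between $x$ and $y$ in $A$, and put
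$\mathcal E=\int_A\psi'^2$. Since $\psi'$ is an \emph{integer}, we have
$(\psi'-\zeta)\psi'\geq\psi'^2-|\psi'|\geq0$ everywhere. We may thus take
$\chi=\psi$ in~\eqref{eq:flow} and discard the complement of $A$, which gives
\[
\mathcal E\leq n\Delta+\int_A|\psi'|\leq n\Delta+\sqrt{\ell(A)\,\mathcal E}.
\]
By Dirichlet's principle, $\Delta\leq\sqrt{R\,\mathcal E}$. It follows that
$\sqrt{\mathcal E}\leq n\sqrt R+\sqrt{\ell(A)}$, and so
\[
\Delta\leq nR+\sqrt{\delta\,\ell(A)}.
\]
For $A=\Gamma'$, the series and parallel laws give
$R=\delta-\delta^2F_{\Gamma'}(e)/\ell_e$, and~\eqref{eq:bDelta} yields (a). For
$A=[x,y]$, we have $R=\ell(A)=\delta$, and we get (c).

For (b), let $R$ be the resistance in $\Gamma$, and let $\chi$ be the function
with real slopes such that $\div(\chi)=(y)-(x)$. Then
$\chi(y)-\chi(x)=\int\chi'^2=R$, and~\eqref{eq:flow} reads
$\Delta-nR=\int\zeta\chi'$. The right-hand side is at most
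$\sqrt{\delta\,\ell(\Gamma)}$ in absolute value, and we conclude
by~\eqref{eq:bDelta}.
\end{proof}

\subsection{Removing long edges}

To make the error in Proposition~\ref{prop:variation}(a) small, we must leave
out of $\Gamma'$ the edges that are much longer than $e$. This may change the
Foster coefficient of a given edge considerably. On average it changes little.

\begin{prop}\label{prop:entropy}
Let $\Lambda>1$, and let $\Gamma_e$ be the union of the edges of length at most
$\Lambda\ell_e$. Then
\[
\sum_{e\in E}\bigl(F(e)-F_{\Gamma_e}(e)\bigr)\leq\frac{|E|\log2}{\log\Lambda}.
\]
\end{prop}

\begin{proof}
Let $E_\lambda$ be the set of edges of length at most $\lambda$, and write
$F_\lambda$ for the Foster coefficients of the graph they form. Put
$\varepsilon(\lambda)=\sum_{e\in E_\lambda}(F(e)-F_\lambda(e))$. Each term is
nonnegative and nonincreasing in $\lambda$, so
\[
\log\Lambda\sum_e\bigl(F(e)-F_{\Gamma_e}(e)\bigr)
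\leq\sum_e\int_{\ell_e}^{\Lambda\ell_e}\bigl(F(e)-F_\lambda(e)\bigr)\frac{d\lambda}{\lambda}
\leq\int_0^\infty\varepsilon(\lambda)\frac{d\lambda}{\lambda}.
\]
Let $T_0$ be a spanning tree of minimum length. For every $\lambda$, the first
Betti number of $E_\lambda$ is $|E_\lambda\smallsetminus T_0|$. If $T$ is the
random spanning tree and $P$ is its law, it follows that
$\varepsilon(\lambda)=\mathbb E\bigl(|E_\lambda\cap T_0|-|E_\lambda\cap T|\bigr)$.
Hence
\[
\int_0^\infty\varepsilon(\lambda)\frac{d\lambda}{\lambda}
=\mathbb E\Bigl(\sum_{e\in T}\log\ell_e-\sum_{e\in T_0}\log\ell_e\Bigr)
=\mathbb E\log\frac{P(T_0)}{P(T)}\leq\mathbb E\log\frac1{P(T)} .
\]
The last quantity is the entropy of $T$, which is at most $\log2^{|E|}$.
\end{proof}

\section{Tropicalization of the Wronskian}\label{sec:slopes}

In this section the residue characteristic is arbitrary, and we write
$\sigma=\sigma(Y)$.

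\subsection{Slopes of holomorphic forms}

Fix a basis $\alpha_1,\dots,\alpha_g$ of $H^0(X,\omega_X)$. An edge $e$ with a
chosen direction is the skeleton of an open annulus with coordinate $t$. The
point $x\in(0,\ell_e)$ corresponds to the valuation
$\vv_x(\sum a_jt^j)=\min_j(\vv(a_j)+jx)$. A nonzero section $\alpha$ of
$\omega_X^{\otimes r}$ has a tropicalization $\trop(\alpha)$. This is a
continuous piecewise linear function on $\Gamma$, whose value at $x$ is
$\vv_x(f)$ if $\alpha=f\,(dt/t)^r$. The divisor of $\alpha$ tropicalizes to
$rK+\div(\trop\alpha)$, see~\cite[Lem.~5.1]{AGR}.

Write $\alpha_i=f_i\,dt/t$ and $D^{(j)}=\frac1{j!}(d/dt)^j$. The Wronskian is a
section of $\omega_X^{\otimes g(g+1)/2}$, and its tropicalization $\Phi$
satisfies
\begin{equation}\label{eq:W}
W=\binom{g+1}{2}K+\div(\Phi),\qquad
\Phi(x)=\vv_x\Bigl(\det\bigl(t^jD^{(j)}f_i\bigr)_{1\leq i\leq g,\ 0\leq j<g}\Bigr).
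\end{equation}
In particular, $\Phi$ is concave on $e$.

For a set $S$ of $g$ integers, let $p_S$ be the corresponding minor of the
matrix of Laurent coefficients of $f_1,\dots,f_g$, and let $\Sigma S$ be the sum
of the elements of $S$. Define
\[
U(x)\coloneqq\min_S\bigl(\vv(p_S)+x\,\Sigma S\bigr).
\]
This function is concave and locally piecewise linear on $(0,\ell_e)$. A change
of basis adds the same constant to $U$ and to $\Phi$. We call $x$ \emph{good} if
it is rational and $U$ is differentiable at $x$. Good points are dense.

Let $x$ be good, let $m$ be a positive integer with $mx\in\Z$, and put
$\K_m=\K(\pi^{1/m})$ and $z=t/\pi^x$. The residue field of $\K_m$ is still
$\kappa$. Let $H_x\subset\kappa[z^{\pm1}]$ be the space of reductions of the
functions $f$ with $\vv_x(f)\geq0$ such that $f\,dt/t$ is a holomorphic form on
$X_{\K_m}$. It has dimension $g$.

\begin{lemma}\label{lem:monomial}
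The space $H_x$ is spanned by monomials $z^s$, where $s$ runs over a set $S_x$
of $g$ integers. We have $\Sigma S_x=U'(x)$, and $|s|\leq2g-2$ for all
$s\in S_x$.
\end{lemma}

\begin{proof}
The nonzero Pl\"ucker coordinates of $H_x$ are indexed by the sets $S$ that
attain the minimum defining $U(x)$. Since $x$ is good, all of them satisfy
$\Sigma S=U'(x)$. Thus $H_x$ is invariant under the torus that rescales $z$, and
so it is spanned by monomials. Each $s\in S_x$ is a slope of $\trop(\alpha)$ for
some holomorphic form $\alpha$, and $K+\div(\trop\alpha)\geq0$.
\end{proof}

\subsection{Comparison with break slopes}

\begin{prop}\label{prop:localization}
Let $x$ be a good point. At most $\sigma$ elements of $S_x$ lie outside
$[b(x),b(x)+g]$. Consequently,
\begin{equation}\label{eq:Uprime}
\bigl|U'(x)-g\,b(x)-g^2/2\bigr|\leq5g(\sigma+1).
\end{equation}
\end{prop}

\begin{proof}
Choose $m\geq3$ so that $x$ and the support of $O_x$ are vertices of the
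subdivision of $\Gamma$ into segments of length $1/m$. This subdivision is the
dual graph of the minimal regular model $\mathcal X$ of $X_{\K_m}$. The special
fiber $\mathcal X_0=\bigcup_uC_u$ is obtained from $Y$ by replacing each node
with a chain of projective lines over $\kappa$. Normalize $\varphi_x(x)=0$, and
set
\[
\mathcal L\coloneqq\omega_{\mathcal X}\Bigl(-\sum_um\,\varphi_x(u)\,C_u\Bigr),
\]
where $\omega_{\mathcal X}$ is the relative dualizing sheaf. The sections of
$\mathcal L$ are the holomorphic forms $\alpha$ with
$\trop(\alpha)\geq\varphi_x$. Their restrictions to $\mathcal X_0$ form a space
$H$ of dimension $g$. The multidegree of $\mathcal L$ is $K+\div(\varphi_x)$.

Let $P$ be the point $z=1$ of $C_x$, and let
$M=\mathcal L|_{\mathcal X_0}(-(g-1)P)$. By~\eqref{eq:phi}, $M$ has multidegree
$O_x$. We claim that $h^0(M)\leq\sigma$. On each chain, either $M$ has degree
zero on all components, or it has degree one on a single component and zero on
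the others. In the first case, the chain identifies the fibers of $M$ at its two
ends. In the second, every pair of values at the two ends extends uniquely over
the chain. Let $N$ be the set of edges of the second kind. Then $M$ has the same
sections as a line bundle on $Y_N$ of multidegree $O_x|_V$. The edges in $N$ are
oriented by $o_x$ toward an interior point, so they do not contribute to the
indegrees of vertices. The bundle on $Y_N$ is therefore orientable, and the
claim follows.

An element of $H$ that vanishes on $C_x$ is a section of $M$. So the
restrictions of the elements of $H$ to $C_x$ form a subspace of $H_x$ of
dimension at least $g-\sigma$. A nonzero element of this subspace is the
reduction of a form $\alpha$ with $\trop(\alpha)\geq\varphi_x$ and with equality
at $x$. Its lowest exponent is the right derivative of $\trop(\alpha)$ at $x$,
which is at least $b(x)$. Its highest exponent is the left derivative, which is
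at most that of $\varphi_x$, namely $b(x)+g-1+O_x(x)\leq b(x)+g$. Since $H_x$ is
spanned by monomials, the first assertion follows.

The sum of $s-b(x)-g/2$ over the $g+1$ integers $s$ in $[b(x),b(x)+g]$ is zero.
To obtain $S_x$ from this set, we remove at most $\sigma+1$ terms, each at most
$g/2$ in absolute value, and add at most $\sigma$ terms, each at most $9g/2$ in
absolute value. This proves~\eqref{eq:Uprime}.
\end{proof}

\subsection{The valuation of the Wronskian}

Put
\[
\eta\coloneqq(\sigma+1)\,\vv\bigl((4g)!\bigr).
\]
This is zero in residue characteristic zero. In residue characteristic $p$, it
is at most $4g(\sigma+1)\vv(p)$.

\begin{prop}\label{prop:wronskian}
On the interior of each edge, we have $0\leq\Phi-U\leq\eta$.
\end{prop}

\begin{proof}
By continuity, it is enough to treat a good point $x$. We work over $\K_m$ with
the coordinate $z$, and now write $\partial=d/dz$ and $D^{(j)}=\partial^j/j!$.
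Choose the basis so that the $f_i$ reduce to the monomials $z^s$, $s\in S_x$.
Then $U(x)=0$. Multiplying every $f_i$ by $z^{-b(x)}$ does not change the
valuation of the Wronskian, and we do so. The operators $D^{(j)}$ do not
decrease $\vv_x$, so $\Phi(x)\geq0$.

For the upper bound, consider the matrix over $\kappa$ with entries
$\binom{s-b(x)}{j}$, for $s\in S_x$ and $0\leq j<4g$. For any integer $a$, the
matrix $\bigl(\binom{a+i}{j}\bigr)_{0\leq i,j\leq r}$ has determinant one. Hence
our matrix has rank $g$, by Lemma~\ref{lem:monomial}. Likewise, its columns with
$j\leq g$ have rank at least $g-\sigma$, by
Proposition~\ref{prop:localization}. There is thus a set $\mathcal J$ of $g$
independent columns of which at most $\sigma+1$ have index $j\geq g$. For this
set,
\begin{equation}\label{eq:unit}
\vv_x\bigl(\det(D^{(j)}f_i)_{i,\ j\in\mathcal J}\bigr)=0 .
\end{equation}

Let $\mathcal O$ be the valuation ring of $\vv_x$ in the field of meromorphic
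functions on the annulus. It is stable under $\partial$, and it contains
$\partial h/h$ for every $h\neq0$. Following~\cite{DR}, define $L_0=1$ and
\[
L_i=(\partial-\partial h_i/h_i)\,L_{i-1},\qquad h_i=L_{i-1}f_i .
\]
Here $h_i\neq0$, because the Wronskian is nonzero. The operator
$L_g\in\mathcal O[\partial]$ is monic of order $g$ and kills every $f_i$.
Dividing $\partial^j$ by $L_g$, we find $c_{jr}\in\mathcal O$ such that
\[
D^{(j)}f_i=\sum_{r=0}^{g-1}\frac{r!}{j!}\,c_{jr}\,D^{(r)}f_i\qquad\text{for all }i.
\]
So the determinant in~\eqref{eq:unit} is the Wronskian times
$\det(r!\,c_{jr}/j!)_{j\in\mathcal J,\,r}$. In the latter matrix, the rows with
$j<g$ are unit vectors, and the other rows have entries of valuation at least
$-\vv((4g)!)$. Therefore $0\geq\Phi(x)-\eta$.
\end{proof}

\section{Proof of equidistribution}\label{sec:equi}

We prove Theorem~\ref{thm:main}(a) together with a version in mixed
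characteristic.

\begin{thm}\label{thm:general}
Suppose that $\kappa$ has characteristic zero, or that all components of $Y$ are
rational. Then
\[
\|W-g^2\mu\|=O\Bigl(g^2\sigma(Y)+\frac{g^3}{\log g}+g^2\sqrt\eta\Bigr).
\]
\end{thm}

\begin{proof}
We bound $W$ from below on intervals and at vertices, and then compare total
masses. Let $\Gamma_e$ be as in Proposition~\ref{prop:entropy}, with
$\Lambda=g^{1/4}$.

\smallskip\noindent\emph{Intervals.}
We claim that every interval $I\subseteq\mathring e$ satisfies
$W(I)-g^2\mu(I)\geq-\varepsilon_e$, where $\varepsilon_e\geq0$ does not depend
on $I$ and
\begin{equation}\label{eq:edge}
\varepsilon_e=g^2\bigl(F(e)-F_{\Gamma_e}(e)\bigr)+O\bigl(g^{7/4}+g\sigma+g\sqrt\eta\,\bigr).
\end{equation}
Let $I$ have length $\lambda\ell_e$, and put $\theta=\sqrt\eta/g$. If
$\lambda\leq2\theta+2g^{-1/4}$, the claim follows from $W(I)\geq0$. Otherwise,
choose good points $x<y$ such that $[x-\theta\ell_e,y+\theta\ell_e]$ lies in the
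interior of $I$ and
\[
\delta\coloneqq y-x\geq(\lambda-2\theta-g^{-1/4})\,\ell_e\geq g^{-1/4}\ell_e .
\]

We first show that
\begin{equation}\label{eq:WU}
W(I)\geq U'(x)-U'(y)-2g\sqrt\eta .
\end{equation}
If $\eta=0$, then $\Phi=U$ and this follows from~\eqref{eq:W}. Suppose $\eta>0$.
By concavity of $\Phi$ and $U$ and by Proposition~\ref{prop:wronskian}, the
right derivative of $\Phi$ at $x-\theta\ell_e$ is at least
\[
\frac{\Phi(x)-\Phi(x-\theta\ell_e)}{\theta\ell_e}
\geq U'(x)-\frac{\eta}{\theta\ell_e}\geq U'(x)-g\sqrt\eta ,
\]
where we used $\ell_e\geq1$. In the same way, the left derivative of $\Phi$ at
$y+\theta\ell_e$ is at most $U'(y)+g\sqrt\eta$. This proves~\eqref{eq:WU}.

Next, $\ell(\Gamma_e)\leq3g^{5/4}\ell_e$, so
$\ell(\Gamma_e)/\delta\leq3g^{3/2}$. By~\eqref{eq:Uprime} and
Proposition~\ref{prop:variation}(a),
\[
U'(x)-U'(y)\geq g(g-1)\frac{\delta}{\ell_e}F_{\Gamma_e}(e)-O(g^{7/4}+g\sigma).
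\]
Since $\mu(I)=\lambda F(e)$, the claim follows.

\smallskip\noindent\emph{Vertices.}
We claim that $W(v)-g^2\g(v)\geq-\varepsilon_v$, where
\begin{equation}\label{eq:vertex}
\varepsilon_v=g\bigl(K(v)/2+2+(5\sigma+9)\val(v)\bigr).
\end{equation}
This is clear if $\g(v)=0$, so we may assume that $\kappa$ has characteristic
zero. For each tangent direction $\nu$ at $v$, direct the corresponding edge
along $\nu$, and take a good point $y$ close to $v$ on it. The slope of $\Phi$
along $\nu$ is $U'(y)$. Let $b_\nu$ be the slope of $\varphi_v$ along $\nu$.
By~\eqref{eq:Uprime} and Proposition~\ref{prop:variation}(c),
\[
U'(y)\leq g\,b_\nu+g^2/2+g(5\sigma+9).
\]
Moreover $\sum_\nu b_\nu=K(v)-(g-1)-O_v(v)\leq K(v)-g+2$ by~\eqref{eq:phi}.
Substituting in~\eqref{eq:W}, we obtain
\[
W(v)\geq\frac{g^2}{2}\bigl(K(v)-\val(v)+2\bigr)-\varepsilon_v=g^2\g(v)-\varepsilon_v .
\]

\smallskip\noindent\emph{Total mass.}
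Choose one interval in each open edge. These intervals, the components of their
complements in the open edges, and the vertices form a partition of $\Gamma$.
The measure $\rho=W-g^2\mu$ has total mass $-g<0$. So the sum of $|\rho|$ over
the parts is at most twice its sum over the parts of negative measure. Hence
\[
\|\rho\|\leq2\sum_v\varepsilon_v+6\sum_e\varepsilon_e .
\]
We conclude by~\eqref{eq:edge}, \eqref{eq:vertex} and
Proposition~\ref{prop:entropy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) is Theorem~\ref{thm:general} with $\eta=0$. For (b), we have
$W(\mathring e)=U'(x)-U'(y)$ for good points $x$ and $y$ close enough to the two
ends of $e$. Apply~\eqref{eq:Uprime} and parts (a) and (b) of
Proposition~\ref{prop:variation} with $\Gamma'=\Gamma$, and let $\delta$ tend to
$\ell_e$.
\end{proof}

\section{Sections of orientable line bundles}\label{sec:sigma}

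\subsection{Graphs of large girth}

On a rational component, a section of an orientable line bundle is determined by
its values at the incoming nodes. Theorem~\ref{thm:sigma}(a) will therefore
follow from a statement in linear algebra.

\begin{thm}\label{thm:linear}
Let $G=(V,E)$ be an oriented graph whose underlying graph has no cycle with at
most $2k$ edges. Let $H\subseteq\C^E$ be a subspace. Assume that whenever
$h\in H$ vanishes on all edges entering a vertex, it vanishes on all edges
incident to that vertex. Then $\dim H\leq|E|/k$.
\end{thm}

\begin{proof}
Suppose that $\dim H>|E|/k$. For a subspace $H'\subseteq H$, let $\supp H'$ be
the set of edges on which it does not vanish identically. Among the subspaces
that maximize $\dim H'-|\supp H'|/k$, choose a minimal one. It is nonzero.
Replace $H$ with this subspace and $E$ with its support. The hypotheses are
preserved. If $r(A)$ denotes the rank of the projection $H\to\C^A$, then
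minimality, applied to the kernel of this projection, gives
\begin{equation}\label{eq:rank}
r(A)>|A|/k\qquad\text{for every nonempty }A\subseteq E.
\end{equation}
Let $E_v$ be the set of edges at $v$, and $H_v\subseteq\C^{E_v}$ the projection
of $H$. By assumption $\dim H_v\leq\indeg(v)$, so
\begin{equation}\label{eq:dimsum}
\sum_v\dim H_v\leq|E|.
\end{equation}
We will contradict this inequality.

\smallskip\noindent\emph{Step 1: rescaling.}
We claim that there are weights $a_e>0$ with the following property. For every
edge $e$, some $h\in H$ satisfies
\begin{equation}\label{eq:leverage}
h_e=1\qquad\text{and}\qquad\sum_{f\in E}a_f|h_f|^2\leq k\,a_e .
\end{equation}
For $s\in\mathbb R_{\geq0}^E$, let $Q_s$ be the Hermitian form
$\sum_f\exp(s_f)|h_f|^2$ on $H$. Fix a basis of $H$, and put
\[
\Psi(s)=\log\det Q_s-\frac1k\sum_fs_f .
\]
By the Cauchy--Binet formula, $\det Q_s=\sum_Bc_B\exp(\sum_{f\in B}s_f)$, where
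$B$ runs over the sets for which $H\to\C^B$ is bijective, and $c_B>0$. By the
greedy algorithm,
\[
\max_B\sum_{f\in B}s_f=\int_0^\infty r(\{f\mid s_f>u\})\,du .
\]
So~\eqref{eq:rank} shows that $\Psi$ tends to infinity at infinity, and $\Psi$
has a minimum on the orthant. At this minimum all partial derivatives are
nonnegative. Since
\[
\frac{\partial}{\partial s_e}\log\det Q_s=\max_{h\neq0}\frac{\exp(s_e)|h_e|^2}{Q_s(h)},
\]
the weights $a_e=\exp(s_e)$ satisfy~\eqref{eq:leverage}.

\smallskip\noindent\emph{Step 2: use of the girth.}
A \emph{flag} is a pair $(v,e)$ with $e\in E_v$. Write $v^e$ for the other end
of $e$. For a nonnegative function $w$ on flags, define
\[
(\mathcal Tw)(v,e)\coloneqq\inf\Bigl\{\sum_{f\in E_v\smallsetminus\{e\}}w(v^f,f)\,|h_f|^2
\Bigm| h\in H_v,\ h_e=1\Bigr\}.
\]
The operator $\mathcal T$ is monotone and homogeneous of degree one, and it
commutes with decreasing limits. We claim that there is a positive function $w$
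such that $\mathcal Tw<w$ at every flag.

Put $w_0(v,e)=a_e$. By induction on $j\geq1$, every $h\in H$ satisfies
\[
(\mathcal T^jw_0)(v,e)\,|h_e|^2\leq\sum_fa_f|h_f|^2 ,
\]
where the sum has one term for each non-backtracking walk of $j$ steps that
starts at $v$ along an edge other than $e$, and $f$ is the last edge of the
walk. By the assumption on cycles, the edges $f$ obtained for $1\leq j\leq k$
are all distinct, and they differ from $e$. Taking $h$ as
in~\eqref{eq:leverage}, we get
\[
\sum_{j=1}^k(\mathcal T^jw_0)(v,e)\leq(k-1)\,a_e .
\]
Hence $\min_{1\leq j\leq k}\mathcal T^jw_0<w_0$ at every flag. For small
$\epsilon>0$, the same holds for the operator
$\mathcal Sw\coloneqq\mathcal Tw+\epsilon w$, which is monotone and preserves
positivity. Put $w=\min_{0\leq j<k}\mathcal S^jw_0$. Then $w>0$, and
\[
\mathcal Tw<\mathcal Sw\leq\min_{1\leq j\leq k}\mathcal S^jw_0
=\min_{0\leq j\leq k}\mathcal S^jw_0\leq w .
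\]

\smallskip\noindent\emph{Step 3: traces.}
Give $\C^{E_v}$ the Hermitian norm $\|h\|^2=\sum_fw(v^f,f)|h_f|^2$. The diagonal
entry at $e$ of the orthogonal projection onto $H_v$ is
\[
p(v,e)=\max_{0\neq h\in H_v}\frac{w(v^e,e)|h_e|^2}{\|h\|^2}
=\frac{w(v^e,e)}{w(v^e,e)+(\mathcal Tw)(v,e)}
>\frac{w(v^e,e)}{w(v^e,e)+w(v,e)} .
\]
So $p(v,e)+p(v^e,e)>1$ for every edge $e$. The trace of the projection is
$\dim H_v$. Therefore $\sum_v\dim H_v>|E|$, contradicting~\eqref{eq:dimsum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sigma}(a)]
Let $M$ be an orientable line bundle on $Y_N$. The pair is defined over a
finitely generated field, so we may assume $\kappa=\C$. Let $M_v$ be the
pullback of $M$ to the normalization of the component $v$. The sections of $M_v$
that vanish at the incoming branches are the sections of a line bundle of degree
$\g(v)-1$. They form a space of dimension at most $\g(v)$. Choose a complement
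to this space in $H^0(M_v)$.

Let $H$ be the space of sections of $M$ that lie in the chosen complement on
every component and vanish at the nodes in $Z\smallsetminus N$. Its codimension
is at most $|Z|+\sum_v\g(v)$. After trivializing $M$ at the nodes, evaluation
embeds $H$ in $\C^{E\smallsetminus(N\cup Z)}$, and Theorem~\ref{thm:linear}
applies to the image.
\end{proof}

\subsection{General curves in a stratum}

\begin{proof}[Proof of Theorem~\ref{thm:sigma}(b)]
We work over an algebraically closed field. Semistable torsion-free sheaves of
rank one and degree $g-1$ on stable curves of genus $g$ form a bounded family.
Moreover, such a sheaf on the generic fiber of a one-parameter family of stable
curves has a semistable limit, after a finite base change~\cite{Sim,Pan}. Since
$h^0$ is upper semicontinuous, so is $\sigma$ on $\Mbar$. Strata are
irreducible. It is thus enough to find a trivalent graph $G'$ of genus $g$ that
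contracts to $(G,\g)$ and to which part (a) applies with a small bound.

Part (a) with $Z=E$ gives $\sigma=O(g)$, so we may assume $g\geq16c$. Put
$k=\lfloor\frac14\log_2(g/c)\rfloor$. Attach $\g(v)$ loops to each vertex $v$ of
$G$, and let $m_v\geq3$ be the resulting valence. Replace $v$ with a fixed
trivalent tree having $m_v$ legs, and assign the half-edges at $v$ to the legs
by a uniformly random bijection. This defines a random graph $G'$.

At most $16kc$ edges meet a tree with $m_v\leq8k$. Consider a cycle with at most
$2k$ edges that avoids these trees. It contains an edge that belongs to none of
the trees. Traverse the cycle so that this edge comes last, and say that it
arrives through the leg $a$ of the tree of $v$. The cycle is determined by $a$
and by a sequence of at most $2k$ binary choices. Fix these data, and reveal the
random bijections along the walk they describe. Before the last arrival, at most
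$4k$ legs have been revealed. If the last edge has not been used before, the
probability that it arrives through $a$ is therefore at most
$1/(m_v-4k)\leq2/m_v$.

Summing over $v$, $a$ and the sequences, the expected number of such cycles is
at most $2^{2k+2}c$. So for some $G'$, part (a) applies with
$|Z|\leq(16k+2^{2k+2})c=O(\sqrt{gc})$. This gives $\sigma\leq3g/k+O(\sqrt{gc})$,
as required.
\end{proof}

\subsection{Finite fields}

The proof of Theorem~\ref{thm:linear} uses Hermitian forms. Over a finite field
we replace it with a moment estimate.

\begin{proof}[Proof of Theorem~\ref{thm:sigma}(c)]
Take $2g-2$ vertices with three half-edges each, and pair the half-edges
uniformly at random. The resulting graph is simple and connected with
probability bounded away from zero, and conditionally on this it is
uniform~\cite{Wor}. So it is enough to work in this model. Assume $g\geq q$.

An orientable line bundle on $Y_N$ gives rise to a \emph{pattern}. This consists
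of a label ``in'', ``out'' or ``cut'' on each half-edge and, for each half-edge
$a$ labelled ``out'', of a linear form $\lambda_a$ over $\mathbb F_q$ in
variables indexed by the half-edges labelled ``in'' at the same vertex. The
pairing induces a bijection $\beta$ from the half-edges labelled ``out'' to the
set $I$ of those labelled ``in''. The sections of the bundle are identified with
the solutions $h\in\mathbb F_q^I$ of
\begin{equation}\label{eq:system}
h_{\beta(a)}=\lambda_a(h)\qquad\text{for all }a\text{ labelled ``out''}.
\end{equation}
Each $\lambda_a$ has at most two variables, so there are at most
$3^{6g}q^{12g}$ patterns.

Fix a pattern, and condition on the pairing being compatible with its labels.
Then $\beta$ is uniform. Let $d$ be the dimension of the space of solutions
of~\eqref{eq:system}. Let $Q=q^j$ be the largest power of $q$ that is at most
$g$, so that $Q\geq\sqrt g$. The system has $Q^d$ solutions in
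$(\mathbb F_q^j)^I$.

Suppose that $h\in(\mathbb F_q^j)^I$ takes each value $u$ exactly $n_u$ times.
The right-hand sides of~\eqref{eq:system} do not depend on $\beta$. So the
probability that $h$ is a solution is either zero or $\prod_un_u!/|I|!$. The
number of vectors $h$ with these multiplicities is the inverse of that fraction.
Consequently, $\mathbb E\,Q^d$ is at most the number of possible families
$(n_u)$, which is at most $2^{|I|+Q}\leq2^{4g}$.

By Markov's inequality, the probability that $d\geq d_0$ for some compatible
pattern is at most
\[
3^{6g}q^{12g}2^{4g}g^{-d_0/2}\leq q^{26g}g^{-d_0/2}.
\]
For $d_0=54\,g\log q/\log g$, this equals $q^{-g}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:typical}}

(a) In the random pairing above, the expected number of cycles with $j$ edges is
\[
\frac{6^j}{2j}\prod_{i=0}^{j-1}\frac{2g-2-i}{6g-7-2i}=O(2^j).
\]
Take $k=\lfloor\frac14\log_2g\rfloor$. The expected number of cycles with at
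most $2k$ edges is $O(\sqrt g)$, so almost every trivalent graph has at most
$g/\log g$ of them. Theorem~\ref{thm:sigma}(a) gives $\sigma(Y)=O(g/\log g)$,
and we apply Theorem~\ref{thm:main}(a).

(b) Combine Theorem~\ref{thm:sigma}(b) with Theorem~\ref{thm:main}(a).

(c) Theorem~\ref{thm:sigma}(c) gives $\sigma(Y)=O_\K(g/\log g)$, and hence
$\eta=O_\K(g^2/\log g)$. We apply Theorem~\ref{thm:general}. \qed

\section{Further examples and discussion}\label{sec:examples}

\begin{example}[Symmetric graphs]
Let $G$ be an edge-transitive trivalent graph of girth $\gamma\geq3$, and let
$Y$ be the complex stable curve with rational components and dual graph $G$.
Take any smoothing of $Y$ with regular total space; it need not respect the
symmetry. All lengths are one and $F(e)=g/(3g-3)$. We have
$\sigma(Y)=O(g/\gamma)$ and $\gamma=O(\log g)$. By Theorem~\ref{thm:main}(b),
\emph{every} node of $Y$ is the limit of
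\[
\frac{g^2}{3}+O\Bigl(\frac{g^2}{\gamma}\Bigr)
\]
Weierstrass points. By Theorem~\ref{thm:main}(a), only a proportion
$O(1/\gamma)$ of all Weierstrass points tend to smooth points of $Y$.
\end{example}

\begin{example}[Two components]
Let $Y$ be a general union of two smooth curves of genera $g_1$ and $g_2$
meeting at $n$ points, which is the setting of~\cite{EM}. For a smoothing with
lengths $\ell_1,\dots,\ell_n$, we have
$F(e_i)=1-\ell_i^{-1}/\sum_j\ell_j^{-1}$. By Theorem~\ref{thm:typical}(b), the
smooth loci of the two components receive $g^2g_1$ and $g^2g_2$ Weierstrass
points, and the $i$-th node receives $g^2F(e_i)$, up to errors whose absolute
values add up to $O(g^3/\log g)$.
\end{example}

\begin{example}[Hyperelliptic curves]\label{ex:hyp}
Let $X$ be hyperelliptic, in residue characteristic zero, and suppose that all
components of $Y$ are rational. Then $\mu$ has no atoms. The measure $W$ is
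supported on the fixed locus of the hyperelliptic involution of $\Gamma$, and
the quotient of $\Gamma$ by this involution is a tree. If the interior of an
edge contains a fixed point, then either this point is unique, or the edge is
fixed pointwise. In the second case the edge is a bridge, and $\mu$ vanishes on
it. It follows that $\|W-g^2\mu\|\geq g^3-g$. So equidistribution fails
completely in arbitrarily large genus, and some hypothesis on $Y$ is necessary.
\end{example}

We do not know whether the logarithmic rates in Theorem~\ref{thm:typical} are
optimal. Note also that Theorem~\ref{thm:sigma}(c) gives no information about a
specific graph. For a given sequence of Mumford curves over a fixed $p$-adic
field, such as Shimura curves at a prime dividing the discriminant,
Theorem~\ref{thm:general} reduces equidistribution to the estimate
$\sigma(Y)=o(g)$, which we leave open.

\begin{thebibliography}{BDWY11}

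\bibitem[Ale04]{Ale} V.~Alexeev, \emph{Compactified Jacobians and Torelli map},
Publ. Res. Inst. Math. Sci. \textbf{40} (2004), 1241--1265.

\bibitem[Ami14]{Ami} O.~Amini, \emph{Equidistribution of Weierstrass points on
curves over non-Archimedean fields}, arXiv:1412.0926.

\bibitem[AE]{AE} O.~Amini and E.~Esteves, \emph{Limit canonical series},
preprint.

\bibitem[AGR23]{AGR} O.~Amini, L.~Gierczak and H.~Richman, \emph{Tropical
Weierstrass points and Weierstrass weights}, arXiv:2303.07729.

\bibitem[ABKS14]{ABKS} Y.~An, M.~Baker, G.~Kuperberg and F.~Shokrieh,
\emph{Canonical representatives for divisor classes on tropical curves and the
matrix--tree theorem}, Forum Math. Sigma \textbf{2} (2014), e24.

\bibitem[Bak08]{Bak} M.~Baker, \emph{Specialization of linear systems from
curves to graphs}, Algebra Number Theory \textbf{2} (2008), 613--653.

\bibitem[BDWY11]{BDWY} B.~Barak, Z.~Dvir, A.~Wigderson and A.~Yehudayoff,
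\emph{Rank bounds for design matrices with applications to combinatorial
geometry and locally correctable codes}, Proc. STOC 2011; arXiv:1009.4375.

\bibitem[Bar98]{Bar} F.~Barthe, \emph{On a reverse form of the Brascamp--Lieb
inequality}, Invent. Math. \textbf{134} (1998), 335--361.

\bibitem[Bea77]{Bea} A.~Beauville, \emph{Prym varieties and the Schottky
problem}, Invent. Math. \textbf{41} (1977), 149--196.

\bibitem[Cap09]{Cap} L.~Caporaso, \emph{Geometry of the theta divisor of a
compactified Jacobian}, J. Eur. Math. Soc. \textbf{11} (2009), 1385--1427.

\bibitem[Cap11]{Cap2} L.~Caporaso, \emph{Linear series on semistable curves},
Int. Math. Res. Not. (2011); arXiv:0812.1682.

\bibitem[Chr22]{Chr} K.~Christ, \emph{A Clifford inequality for semistable
curves}, arXiv:2204.08234.

\bibitem[DR80]{DR} B.~Dwork and P.~Robba, \emph{Effective $p$-adic bounds for
solutions of homogeneous linear differential equations}, Trans. Amer. Math. Soc.
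\textbf{259} (1980), 559--577.

\bibitem[EH87]{EH} D.~Eisenbud and J.~Harris, \emph{Existence, decomposition,
and limits of certain Weierstrass points}, Invent. Math. \textbf{87} (1987),
495--515.

\bibitem[EM02]{EM} E.~Esteves and N.~Medeiros, \emph{Limit canonical systems on
curves with two components}, Invent. Math. \textbf{149} (2002), 267--338.

\bibitem[ES07]{ES} E.~Esteves and P.~Salehyan, \emph{Limit Weierstrass points on
nodal reducible curves}, Trans. Amer. Math. Soc. \textbf{359} (2007),
5035--5056.

\bibitem[For02]{For} J.~Forster, \emph{A linear lower bound on the unbounded
error probabilistic communication complexity}, J. Comput. System Sci.
\textbf{65} (2002), 612--625.

\bibitem[HMY12]{HMY} C.~Haase, G.~Musiker and J.~Yu, \emph{Linear systems on
tropical curves}, Math. Z. \textbf{270} (2012), 1111--1140.

\bibitem[L\"uc94]{Luc} W.~L\"uck, \emph{Approximating $L^2$-invariants by their
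finite-dimensional analogues}, Geom. Funct. Anal. \textbf{4} (1994), 455--481.

\bibitem[MZ08]{MZ} G.~Mikhalkin and I.~Zharkov, \emph{Tropical curves, their
Jacobians and theta functions}, Curves and abelian varieties, Contemp. Math.
\textbf{465} (2008), 203--230.

\bibitem[Nee84]{Nee} A.~Neeman, \emph{The distribution of Weierstrass points on
a compact Riemann surface}, Ann. of Math. (2) \textbf{120} (1984), 317--328.

\bibitem[Pan96]{Pan} R.~Pandharipande, \emph{A compactification over
$\overline M_g$ of the universal moduli space of slope-semistable vector
bundles}, J. Amer. Math. Soc. \textbf{9} (1996), 425--471.

\bibitem[Ric24]{Ric} D.~H.~Richman, \emph{The distribution of Weierstrass points
on a tropical curve}, Selecta Math. (N.S.) \textbf{30} (2024), Paper No.~31.

\bibitem[Sim94]{Sim} C.~Simpson, \emph{Moduli of representations of the
fundamental group of a smooth projective variety I}, Publ. Math. Inst. Hautes
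\'Etudes Sci. \textbf{79} (1994), 47--129.

\bibitem[Wor99]{Wor} N.~Wormald, \emph{Models of random regular graphs}, Surveys
in combinatorics, London Math. Soc. Lecture Note Ser. \textbf{267} (1999),
239--298.

\bibitem[Zha93]{Zha} S.~Zhang, \emph{Admissible pairing on a curve}, Invent.
Math. \textbf{112} (1993), 171--193.

\end{thebibliography}

\end{document}
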